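\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Expect}{\mathbb E}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of uniform-in-time propagation of chaos\\
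for mean field Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Ren and Wang on uniform-in-time
propagation of chaos, in Wasserstein distance and in relative entropy, for mean
field Langevin dynamics with functionally convex energy. The proof rests on two
elementary lemmas and needs no $L^p$ theory of the nonlinear equation. It uses
fewer hypotheses and gives a dimension-free exponent. One of the original
finite-time bounds lacks a term for non-chaotic initial data; we supply this term
and show that it cannot be dropped.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous donnons une preuve courte du théorème de Chen, Ren et Wang sur la
propagation du chaos uniforme en temps. Elle repose sur deux lemmes élémentaires
et se passe de la théorie $L^p$ de l'équation non linéaire.
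\end{abstract}
\end{otherlanguage}

\tableofcontents

\section{Introduction}

\subsection{Preview of main results}

An energy $F : \Ptwo(\R^d) \to \R$ with intrinsic derivative $D_mF$ drives two
diffusions. The first is the mean field Langevin (MFL) dynamics
\begin{equation}\label{eq:mf}
\dd Y_t = - D_mF(m_t,Y_t)\dd t + \sqrt2 \dd W_t, \qquad m_t = \Law(Y_t).
\end{equation}
The second is its approximation by $N \geq 2$ particles, with independent noises
and joint law $m^N_t$:
\begin{equation}\label{eq:ps}
\dd X^i_t = - D_mF(\mu_{\bX_t},X^i_t)\dd t + \sqrt2 \dd W^i_t, \qquad
\mu_{\bX_t} = \frac1N\sum_{j=1}^N \delta_{X^j_t}.
\end{equation}
Chen, Ren and Wang \cite{CRW} proved that $m^N_t$ stays close to
$m_t^{\otimes N}$ for all time when
\begin{itemize}
\item $F$ is convex along linear interpolations of measures;
\item $D_mF$ is Lipschitz in both arguments;
\item the Gibbs measures of the potentials $\frac{\delta F}{\delta m}(m,\cdot)$
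share a logarithmic Sobolev inequality (LSI) with constant $\rho$.
\end{itemize}
We reprove their theorem from these three hypotheses alone. Writing $m_\infty$
for the mean field equilibrium, we obtain the following:
\begin{itemize}
\item $H(m^N_t|m_\infty^{\otimes N})$ falls to $O(1)$ at the exponential rate
$4\rho - O(1/N)$;
\item after a fixed time, $W_2^2(m^N_t,m_t^{\otimes N})$ and
$H(m^N_t|m_t^{\otimes N})$ do the same;
\item if $m^N_0 = m_0^{\otimes N}$, these two errors are $O(1)$ on bounded time
intervals and $O(N^{1-\kappa})$ on $[0,\infty)$, for an explicit $\kappa>0$.
\end{itemize}

\subsection{Related works}

\paragraph{Convergence to equilibrium.}
The convergence of \eqref{eq:mf} for convex $F$ is due to Hu, Ren, \v Si\v ska
and Szpruch \cite{HRSS}, and its exponential rate to Chizat \cite{Chizat} and to
Nitanda, Wu and Suzuki \cite{NWS}. For the particles, \cite{CRW} applies the LSI
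to the conditional law of one particle given the others, then sums by Han's
inequality and convexity. We keep this scheme. Nitanda \cite{Nitanda} brought out
the role of the Bregman divergence of $F$, and Chewi, Nitanda and Zhang \cite{CNZ}
bounded its mean under a product measure by resampling a particle. The shortest
version of the scheme that we know is in \cite{NLKSS}. It assumes an LSI for the
conditional laws of the $N$-particle Gibbs measure and a uniform bound on a
Bregman divergence, and it compares $m^N_t$ with $m_\infty^{\otimes N}$ only.
Under further hypotheses, uniform LSIs for the Gibbs measure itself are proved in
\cite{CNZ,Wang24,Mon}.

\paragraph{Comparison with the mean field flow.}
Replacing $m_\infty^{\otimes N}$ by $m_t^{\otimes N}$ in the relative entropy is
the longest part of \cite{CRW}. It goes through an algebra of functions stable
under the nonlinear flow, $L^2$-convergence, and direct and reverse
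hypercontractivity of that flow. Another route uses Harnack inequalities
\cite{CLRW,Huang}, but its constants involve the spatial Lipschitz constant of
the drift, which those of the long-time bound in \cite{CRW} do not. In finite
time, \cite{CRW} invokes the Fournier--Guillin theorem \cite{FG}, while the
kinetic paper \cite{CLRW} reaches an $O(1)$ error by assuming a third derivative
of $F$ in the measure. For optimal rates under other hypotheses, see
\cite{Wang25,AL}.

\subsection{Main contributions}

\paragraph{Convergence of particle system.}
We freeze one particle at the mean of the reference measure
(Lemma~\ref{lem:freeze}). This moves a single atom, so no transport plan between
empirical measures and no sum over pairs is needed. The rate is accurate enough
that the convergence of $m_t$ follows by letting $N\to\infty$, a device also used
in \cite{GLWZ}. Thus no chain rule for the nonlinear flow is required.

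\paragraph{Finite-time estimate.}
The difference between the drifts of \eqref{eq:mf} and \eqref{eq:ps} is the
gradient of a Bregman divergence, which is nonnegative by convexity. The square
of this gradient is therefore at most a multiple of the divergence, whose mean is
$O(1)$ by the same Lemma~\ref{lem:freeze}. This replaces both the
Fournier--Guillin theorem and the third derivative of $F$.

\paragraph{Relative entropy without $L^p$-convergence.}
Over a time window of fixed length, \eqref{eq:mf} is a bounded perturbation of the
linear diffusion that is reversible for $m_\infty$. Girsanov's theorem and the
reverse hypercontractivity of this linear diffusion then change the reference
measure in a few lines (Lemma~\ref{lem:change}). The idea of using reverse
hypercontractivity comes from \cite{CRW}, and Girsanov's theorem is combined with
R\'enyi divergences in a similar spirit in \cite{CELSZ}. The gain here is that
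neither $L^p$ bounds on $\dd m_0/\dd m_\infty$ nor higher derivatives of the drift
are needed. We bypass the $L^p$-convergence theorem of \cite{CRW} and its
application to concentration, and do not reprove them.

\subsection{Notations}

We write $\langle f,m\rangle = \int f\dd m$, and $\Ptwo$ for the probability
measures with finite second moment. The variance $\Var m$ is the trace of the
covariance of $m$, and $W_p$ is the Wasserstein distance. Identifying measures
with their densities, we set
\[
H(\nu) = \int \log\nu \dd\nu, \qquad
H(\nu|\pi) = \int \log\frac\nu\pi \dd\nu, \qquad
I(\nu|\pi) = \int \Bigl|\nabla\log\frac\nu\pi\Bigr|^2\dd\nu,
\]
with the value $+\infty$ when the density or its weak gradient does not exist.
Bold letters are points $\bx = (x^1,\dots,x^N)$ of $\R^{dN}$, and $\mu_\bx$ is the
empirical measure of $\bx$.

\paragraph{Organization of paper.}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:mf} constructs
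$m_\infty$ and proves the change of reference measure. The theorems are proved in
Section~\ref{sec:ps}, and Appendix~\ref{sec:example} gives the counterexample
announced in the abstract.

\section{Main results}\label{sec:main}

\paragraph{Assumptions.}
Throughout, $F$ has a linear functional derivative $\frac{\delta F}{\delta m}$ in
the sense of \cite[Definition 5.43]{CD}, and
$D_mF = \nabla\frac{\delta F}{\delta m}$. For all $m,m'\in\Ptwo(\R^d)$,
$x,x'\in\R^d$ and $s\in[0,1]$, we require
\begin{gather}
F\bigl((1-s)m+sm'\bigr) \leq (1-s)F(m)+sF(m'), \label{eq:convex}\\
|D_mF(m,x)-D_mF(m',x')| \leq L\,W_1(m,m') + K|x-x'|. \label{eq:lip}
\end{gather}
We also require each $\exp(-\frac{\delta F}{\delta m}(m,\cdot))$ to be
proportional to a probability density $\hat m$ satisfying, with a fixed $\rho>0$,
\begin{equation}\label{eq:lsi}
\rho\Ent_{\hat m}(f^2) \leq \int|\nabla f|^2\dd\hat m, \qquad f\in C^1_b(\R^d).
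\end{equation}
The constants $L$ and $K$ are called $M^F_{mm}$ and $M^F_{mx}$ in \cite{CRW}.
Integrability of $\hat m$ forces $K>0$. We put $\varphi_m = -\log\hat m$. This
function differs from $\frac{\delta F}{\delta m}(m,\cdot)$ by a constant, has at
most quadratic growth, and satisfies $\nabla\varphi_m = D_mF(m,\cdot)$.

\paragraph{Mean field and particle system.}
By \eqref{eq:lip}, equations \eqref{eq:mf} and \eqref{eq:ps} are well posed for
initial laws in $\Ptwo$. Their free energies are
\[
\mathcal F(m) = F(m)+H(m), \qquad
\mathcal F^N(m^N) = \langle U,m^N\rangle + H(m^N), \qquad
\text{where } U(\bx) = NF(\mu_\bx).
\]

\paragraph{Free energy and invariant measure.}
Proposition~\ref{prop:equilibrium} shows that $\mathcal F$ has a unique minimizer
$m_\infty$ and that $\hat m_\infty = m_\infty$. In particular, $m_\infty$ is
invariant for \eqref{eq:mf}. We measure the distance to equilibrium by
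\[
\mathcal E(m) = \mathcal F(m)-\mathcal F(m_\infty), \qquad
\mathcal E^N(m^N) = \mathcal F^N(m^N)-N\mathcal F(m_\infty).
\]

\paragraph{Statement of main results.}
The following constants appear in the statements:
\[
\lambda_N = 4\rho-\frac{14L}N, \qquad c = 1+2K+2L, \qquad
\tau = \frac{\log 8}{4\rho}.
\]

\begin{thm}[Energy dissipation of the particle system]\label{thm:ps}
Assume \eqref{eq:convex}--\eqref{eq:lsi} and $\lambda_N>0$. If
$m^N_0\in\Ptwo(\R^{dN})$ has finite entropy, then for all $t\geq0$,
\begin{equation}\label{eq:ps-decay}
H(m^N_t|m_\infty^{\otimes N}) \leq \mathcal E^N(m^N_t) \leq R_N(t)
\coloneqq \mathcal E^N(m^N_0)\,e^{-\lambda_Nt}+\frac{6dL}{\lambda_N}.
\end{equation}
\end{thm}

\begin{thm}[Propagation of chaos]\label{thm:poc}
Assume \eqref{eq:convex}--\eqref{eq:lsi}, and let $m_0\in\Ptwo(\R^d)$ and
$m^N_0\in\Ptwo(\R^{dN})$.
\begin{itemize}
\item Put $w_0 = W_2^2(m^N_0,m_0^{\otimes N})$ and $A = 3L(2K+L)(\Var m_0+2d)$.
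For all $t\geq0$,
\begin{align}
W_2^2(m^N_t,m_t^{\otimes N}) &\leq e^{ct}w_0+(e^{ct}-1)A, \label{eq:w-short}\\
H(m^N_t|m_t^{\otimes N}) &\leq H(m^N_0|m_0^{\otimes N})+c(e^{ct}-1)(w_0+A).
\label{eq:h-short}
\end{align}
\item If $m_0$ and $m^N_0$ have finite entropy and $\lambda_N>0$, then
\begin{align}
\rho W_2^2(m^N_t,m_t^{\otimes N}) &\leq 2N\mathcal E(m_0)e^{-4\rho t}+2R_N(t)
&&\text{for $t\geq0$,} \label{eq:w-long}\\
H(m^N_t|m_t^{\otimes N}) &\leq
\Bigl(12+\frac{2L^2}{\rho^2}\Bigr)N\mathcal E(m_0)e^{-4\rho t}+2R_N(t)
&&\text{for $t\geq\tau$.} \label{eq:h-long}
\end{align}
\end{itemize}
\end{thm}

\begin{cor}\label{cor:poc}
Assume \eqref{eq:convex}--\eqref{eq:lsi}. Let $m_0\in\Ptwo(\R^d)$ have finite
entropy, and let $m^N_0 = m_0^{\otimes N}$. For all $N\geq7L/\rho$,
\[
\sup_{t\geq0}\frac1N\Bigl(W_2^2(m^N_t,m_t^{\otimes N})
+H(m^N_t|m_t^{\otimes N})\Bigr) \leq \frac C{N^\kappa}, \qquad
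\kappa = \frac{4\rho}{4\rho+c},
\]
where $C$ depends only on $\rho$, $L$, $K$, $d$, $\Var m_0$ and $\mathcal E(m_0)$.
\end{cor}

\begin{rem}[Recovering the original statements]\label{rem:compare}
The results above correspond to Theorems 2.6 and 2.7 and Corollary 2.8 of
\cite{CRW}, whose notation we use in this remark.
\begin{enumerate}
\item In \cite{CRW}, the rate is $4\rho'-C_1/N$ and the bias is
$C_2/(4\rho'-C_1/N)$, with $\rho'<\rho$, $C_1\geq16L$ and $C_2\geq10dL$. Hence
\eqref{eq:ps-decay} implies their Theorem 2.6, after a shift of the initial time,
and \eqref{eq:w-long} implies their long-time Wasserstein bound.

\item Their long-time entropy bound has the first term $NC_3e^{-4\rho't}$. Here
$C_3$ depends only on $\rho$, $\rho'$, $L$, $p_0>1$ and the $L^{p_0}(m_\infty)$
norm of $h_0 = \dd m_0/\dd m_\infty$. This follows from \eqref{eq:h-long},
because \eqref{eq:t2}, \eqref{eq:bregman}, \eqref{eq:excess} and Jensen's
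inequality give
\[
\mathcal E(m_0) \leq \Bigl(1+\frac L\rho\Bigr)H(m_0|m_\infty)
\leq \Bigl(1+\frac L\rho\Bigr)\frac{p_0}{p_0-1}\log\|h_0\|_{L^{p_0}(m_\infty)}.
\]

\item Their finite-time error is
$C_5(e^{C_4t}-1)(v_6(m_0)^{1/3}+1)N\delta_d(N)$. Here $v_6$ is the centered sixth
moment, so $v_6(m_0)^{1/3}\geq\Var m_0$, and $\delta_d(N)\geq1/N$ is the
Fournier--Guillin rate. Moreover,
\[
C_4 = \max\bigl(1+3K^2+3L^2,\ 2K+4d/3+16/3\bigr) \geq c,
\]
as one sees from the first entry if $L>1$ and from the second if $L\leq1$. Hence
\eqref{eq:w-short} implies their finite-time Wasserstein bound. Also, $\kappa$
exceeds their exponent $\min(2\rho/C_4,1)/\max(d,4)$.

\item Their finite-time entropy bound is printed without a term in $w_0$. It
follows from \eqref{eq:h-short} when $m^N_0 = m_0^{\otimes N}$, the only case used
in their corollary. For general initial data it is false as printed; see
Appendix~\ref{sec:example}.
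\end{enumerate}
\end{rem}

\paragraph{Comments on the tools.}
We use the following classical facts, none of which involves a mean field
interaction.

\emph{Consequences of the LSI} \cite{OV,BobGL,BGL}. Let $\pi = e^{-V}$ be a
probability density on $\R^n$ satisfying \eqref{eq:lsi}, with $\nabla V$
Lipschitz. Then the tensor powers of $\pi$ satisfy \eqref{eq:lsi} with the same
$\rho$, and for every probability measure $\nu$,
\begin{equation}\label{eq:t2}
4\rho H(\nu|\pi) \leq I(\nu|\pi), \qquad
\rho W_2^2(\nu,\pi) \leq H(\nu|\pi), \qquad \rho\Var\pi \leq n/2.
\end{equation}

\emph{Properties of entropy} \cite[Chapter 4]{BLM}. Relative entropy is convex and
weakly lower semicontinuous, and
\begin{equation}\label{eq:dual}
H(\nu|\pi) = \sup_{f\text{ bounded}}
\bigl\{\langle f,\nu\rangle-\log\langle e^f,\pi\rangle\bigr\}.
\end{equation}
If $\bX\sim m^N\in\Ptwo(\R^{dN})$ and $\nu^i$ is the conditional law of $X^i$
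given $(X^j)_{j\neq i}$, then
\begin{equation}\label{eq:han}
\sum_i H(\Law X^i) \leq H(m^N) \leq \sum_i\Expect H(\nu^i).
\end{equation}
The second bound is Han's inequality. Both also hold for entropies relative to a
product measure.

\emph{Linear diffusions.} Let $\sigma_t$ be the law of a solution of
$\dd Z_t = b_t(Z_t)\dd t+\sqrt2\dd W_t$. Here $\sigma_0\in\Ptwo$, and $b$ is
continuous and uniformly Lipschitz in space. If $\sigma'_t$ is a second such flow,
with drift $b'$, Girsanov's theorem \cite[Chapter 7]{LS} gives
\begin{equation}\label{eq:girsanov}
H(\sigma_t|\sigma'_t) \leq H(\sigma_0|\sigma'_0)
+\frac14\int_0^t\bigl\langle|b_s-b'_s|^2,\sigma_s\bigr\rangle\dd s.
\end{equation}
If $b = -\nabla V$ and $H(\sigma_0)<\infty$, then
$\langle V,\sigma_t\rangle+H(\sigma_t)$ is locally absolutely continuous on
$[0,\infty)$, and for almost every $t$ we have de Bruijn's identity
\cite[Section 11.2]{AGS}:
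\begin{equation}\label{eq:bruijn}
\frac{\dd}{\dd t}\bigl(\langle V,\sigma_t\rangle+H(\sigma_t)\bigr)
= -\int|\nabla\log\sigma_t+\nabla V|^2\dd\sigma_t.
\end{equation}

\section{Mean field system}\label{sec:mf}

\subsection{Existence of the measure \texorpdfstring{$m_\infty$}{m infinity}}

The Bregman divergence of $F$ is
$B(m,\nu) = F(m)-F(\nu)-\langle\varphi_\nu,m-\nu\rangle$. It is nonnegative by
convexity, so \eqref{eq:lip} gives
\begin{equation}\label{eq:bregman}
0 \leq B(m,\nu) \leq B(m,\nu)+B(\nu,m)
= \langle\varphi_m-\varphi_\nu,m-\nu\rangle \leq LW_1^2(m,\nu).
\end{equation}

\begin{prop}\label{prop:equilibrium}
The free energy $\mathcal F$ has a unique minimizer $m_\infty$ in $\Ptwo(\R^d)$.
It satisfies $\hat m_\infty = m_\infty$, and for $m\in\Ptwo(\R^d)$ and
$\bX\sim m^N\in\Ptwo(\R^{dN})$,
\begin{equation}\label{eq:excess}
\mathcal E(m) = H(m|m_\infty)+B(m,m_\infty), \qquad
\mathcal E^N(m^N) = H(m^N|m_\infty^{\otimes N})+N\Expect B(\mu_\bX,m_\infty).
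\end{equation}
\end{prop}

\begin{proof}
With $k(\nu) = F(\nu)-\langle\varphi_\nu,\nu\rangle$, the definitions give
\begin{equation}\label{eq:split}
\mathcal F(m) = H(m|\hat\nu)+B(m,\nu)+k(\nu), \qquad m,\nu\in\Ptwo(\R^d).
\end{equation}
Hence $\mathcal F(m) = \sup_\nu\{H(m|\hat\nu)+k(\nu)\}$, the supremum being
attained at $\nu = m$. So $\mathcal F$ is bounded below and weakly lower
semicontinuous. By \eqref{eq:t2}, its sublevel sets have bounded second moments.
It therefore has a minimizer $m$.

Let $m^s = (1-s)m+s\hat m$. Using \eqref{eq:split} with $\nu = m$, the convexity
of entropy and \eqref{eq:bregman}, we find
\[
0 \leq \mathcal F(m^s)-\mathcal F(m) \leq -sH(m|\hat m)+Ls^2W_1^2(\hat m,m).
\]
Dividing by $s$ and letting $s\downarrow0$ gives $m = \hat m$. Call this measure
$m_\infty$. Then $k(m_\infty) = \mathcal F(m_\infty)$, and \eqref{eq:split} yields
the first identity in \eqref{eq:excess}, hence uniqueness. For the second
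identity, integrate
$U(\bx) = \sum_i\varphi_{m_\infty}(x^i)+NB(\mu_\bx,m_\infty)+Nk(m_\infty)$
against $m^N$.
\end{proof}

\subsection{Change of reference measure}

Let $\pi = e^{-V}$ be a probability density on $\R^n$ satisfying \eqref{eq:lsi},
with $\nabla V$ Lipschitz. Let $P_s$ be the symmetric semigroup with generator
$\Delta-\nabla V\cdot\nabla$, and write
$\|u\|_q = \langle u^q,\pi\rangle^{1/q}$. For $\phi$ bounded between two positive
constants, the classical reverse hypercontractivity
\cite{Borell,Bakry,BobGL} gives
\begin{equation}\label{eq:reverse}
\|P_\tau\phi\|_{-1} \geq \|\phi\|_{3/4}.
\end{equation}
We recall the reason. Put $u = P_s\phi$ and $q = 1-e^{4\rho s}/4$, so that $q$
goes from $3/4$ to $-1$ on $[0,\tau]$. When $s>0$ and $q\neq0$,
\[
\langle u^q,\pi\rangle\,\frac{\dd}{\dd s}\log\|u\|_q
= (1-q)\Bigl(\int u^{q-2}|\nabla u|^2\dd\pi-\frac{4\rho}{q^2}\Ent_\pi(u^q)\Bigr)
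\geq 0
\]
by the LSI for $u^{q/2}$. The norm extends continuously through $q = 0$, and
\eqref{eq:reverse} follows.

\begin{lem}\label{lem:change}
Let $\beta$ be bounded, continuous and uniformly Lipschitz in space. Let
$\sigma_s$ be the law of a solution of
$\dd Z_s = (\beta_s-\nabla V)(Z_s)\dd s+\sqrt2\dd W_s$, and set
$\theta = \int_0^\tau\|\beta_s\|_\infty^2\dd s$. Then for every probability
measure $\nu$,
\[
H(\nu|\sigma_\tau) \leq 2H(\nu|\pi)+\tfrac32H(\sigma_0|\pi)+\tfrac34\theta.
\]
\end{lem}

\begin{proof}
Fix a bounded $f$ and put $\phi = e^{2f/3}$. Applying \eqref{eq:dual} to $f/2$
gives
\[
\langle f,\nu\rangle \leq 2H(\nu|\pi)+\tfrac32\log\|\phi\|_{3/4}.
\]
Next, use \eqref{eq:reverse}, then \eqref{eq:dual} for $-\log P_\tau\phi$, then
Jensen's inequality:
\[
\log\|\phi\|_{3/4} \leq \log\|P_\tau\phi\|_{-1}
\leq H(\sigma_0|\pi)+\langle\log P_\tau\phi,\sigma_0\rangle
\leq H(\sigma_0|\pi)+\log\langle P_\tau\phi,\sigma_0\rangle.
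\]
Finally, let $\bar Z$ solve the equation with $\beta = 0$ and initial law
$\sigma_0$. Set $M = 2^{-1/2}\int_0^\tau\beta_s(\bar Z_s)\cdot\dd W_s$, whose
quadratic variation $[M]$ is at most $\theta/2$, and $D = e^{M-[M]/2}$. By
Girsanov's theorem, $\bar Z_\tau$ has law $\sigma_\tau$ under the measure with
density $D$. Moreover,
$\Expect D^{-2} = \Expect\bigl[e^{-2M-2[M]}e^{3[M]}\bigr]\leq e^{3\theta/2}$.
H\"older's inequality now gives
\[
\langle P_\tau\phi,\sigma_0\rangle
= \Expect\bigl[(De^{f(\bar Z_\tau)})^{2/3}D^{-2/3}\bigr]
\leq \langle e^f,\sigma_\tau\rangle^{2/3}e^{\theta/2}.
\]
The three displays bound
$\langle f,\nu\rangle-\log\langle e^f,\sigma_\tau\rangle$ by the claimed
right-hand side. Take the supremum over $f$.
\end{proof}

\section{Particle system}\label{sec:ps}

The identity
\[
U(\bx')-U(\bx) = \sum_i\bigl(\varphi_{\mu_\bx}(x'^i)-\varphi_{\mu_\bx}(x^i)\bigr)
+NB(\mu_{\bx'},\mu_\bx),
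\]
together with \eqref{eq:bregman} and
$W_1(\mu_{\bx'},\mu_\bx)\leq|\bx'-\bx|/\sqrt N$, shows that
$\nabla_iU(\bx) = \nabla\varphi_{\mu_\bx}(x^i)$. Thus \eqref{eq:ps} is a linear
diffusion with drift $-\nabla U$. By \eqref{eq:lip}, this drift is
$(K+L)$-Lipschitz.

\subsection{Proof of Theorem~\ref{thm:ps}}

Fix $m\in\Ptwo(\R^d)$ with mean $a$. Let $\mu^i_\bx$ be the empirical measure
obtained from $\bx$ on replacing $x^i$ by $a$. It does not depend on $x^i$, and
\eqref{eq:lip} gives
\begin{equation}\label{eq:freeze}
\|\nabla\varphi_{\mu^i_\bx}-\nabla\varphi_{\mu_\bx}\|_\infty
\leq \frac LN|x^i-a|.
\end{equation}

\begin{lem}[Freezing one particle]\label{lem:freeze}
Let $\bX\sim m^N\in\Ptwo(\R^{dN})$, let $\nu^i$ be the conditional law of $X^i$
given the other particles, and let $S = \frac1N\sum_i\Expect|X^i-a|^2$. Then
\begin{equation}\label{eq:key}
N\Expect\bigl[F(\mu_\bX)-F(m)\bigr]
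\leq \sum_i\Expect\langle\varphi_{\mu^i_\bX},\nu^i-m\rangle
+L\bigl(S+\tfrac12\Var m\bigr).
\end{equation}
In particular, if $m^N = m^{\otimes N}$, then
\begin{equation}\label{eq:iid}
N\Expect B(\mu_\bX,m) = N\Expect\bigl[F(\mu_\bX)-F(m)\bigr] \leq \tfrac32L\Var m.
\end{equation}
\end{lem}

\begin{proof}
Since $B(m,\mu_\bx)\geq0$, we have
$N(F(\mu_\bx)-F(m))\leq\sum_i\langle\varphi_{\mu_\bx},\delta_{x^i}-m\rangle$.
By \eqref{eq:freeze}, replacing $\mu_\bx$ by $\mu^i_\bx$ in the $i$-th term costs
at most
\[
\frac LN\int|x^i-a|\,|x^i-y|\,m(\dd y)
\leq \frac L{2N}\int\bigl(|x^i-a|^2+|x^i-y|^2\bigr)m(\dd y)
= \frac LN\bigl(|x^i-a|^2+\tfrac12\Var m\bigr).
\]
All terms grow at most quadratically in $\bx$, so we may take expectations.
Conditioning the $i$-th term on the other particles turns $\delta_{X^i}$ into
$\nu^i$, which proves \eqref{eq:key}. In the product case, $\nu^i = m$,
$S = \Var m$ and $\Expect\langle\varphi_m,\mu_\bX-m\rangle = 0$.
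\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
The first inequality in \eqref{eq:ps-decay} follows from \eqref{eq:excess}. For
the second, fix a time at which \eqref{eq:bruijn} holds, and write $\bX = \bX_t$
and $\mathcal E^N = \mathcal E^N(m^N_t)$. Then
\[
-\frac{\dd\mathcal E^N}{\dd t} = I \coloneqq \sum_i\Expect|u^i|^2, \qquad
u^i = \nabla_i\log m^N_t(\bX)+\nabla\varphi_{\mu_\bX}(X^i).
\]
Apply Lemma~\ref{lem:freeze} with $m = m_\infty$, and put $v = \Var m_\infty$.
By the LSI for $\hat\mu^i_\bX$,
\[
\langle\varphi_{\mu^i_\bX},\nu^i-m_\infty\rangle+H(\nu^i)-H(m_\infty)
= H(\nu^i|\hat\mu^i_\bX)-H(m_\infty|\hat\mu^i_\bX)
\leq \frac1{4\rho}I(\nu^i|\hat\mu^i_\bX).
\]
Adding \eqref{eq:key} and Han's inequality \eqref{eq:han} therefore gives
\begin{equation}\label{eq:middle}
4\rho\,\mathcal E^N \leq \sum_i\Expect I(\nu^i|\hat\mu^i_\bX)+4\rho LS+2\rho Lv.
\end{equation}

Let $\varepsilon = L/(\rho N)$, which is less than $1$ since $\lambda_N>0$. By
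Fubini's theorem, $\nu^i$ is almost surely weakly differentiable, with
$\nabla\log\nu^i(X^i) = \nabla_i\log m^N_t(\bX)$. So \eqref{eq:freeze} shows that
\[
\Expect I(\nu^i|\hat\mu^i_\bX) = \Expect|u^i+\varepsilon w^i|^2
\qquad\text{for some $w^i$ with } |w^i|\leq\rho|X^i-a|.
\]
Multiply \eqref{eq:middle} by $1-\varepsilon$ and use
$(1-\varepsilon)|u+\varepsilon w|^2\leq|u|^2+\varepsilon|w|^2$. Since
$\varepsilon\sum_i\Expect|w^i|^2\leq\rho LS$, we obtain
\[
\Bigl(4\rho-\frac{4L}N\Bigr)\mathcal E^N \leq I+5\rho LS+2\rho Lv.
\]
Finally, \eqref{eq:t2} and \eqref{eq:excess} give $\rho v\leq d/2$ and
\[
\rho S \leq 2\rho v+\frac{2\rho}NW_2^2(m^N_t,m_\infty^{\otimes N})
\leq d+\frac2N\mathcal E^N.
\]
Hence $\lambda_N\mathcal E^N\leq I+6dL$, and Gr\"onwall's lemma yields
\eqref{eq:ps-decay}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:poc} and Corollary~\ref{cor:poc}}

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
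Let $\bY = (Y^1,\dots,Y^N)$ consist of independent solutions of \eqref{eq:mf},
driven by the same Brownian motions as $\bX$. Choose the initial data independent
of the noise and such that $\Expect|\bX_0-\bY_0|^2 = w_0$.

\paragraph{Finite-time behavior.}
Consider the nonnegative function
\[
\Phi_t(\bx) = NB(\mu_\bx,m_t) = U(\bx)-\sum_i\varphi_{m_t}(x^i)+Nk(m_t)
-2Nk(m_t),
\]
that is, $U(\bx)-\sum_i\varphi_{m_t}(x^i)$ up to a constant in $\bx$. The drift of
$\bY$ is $-\nabla U+\nabla\Phi_t$, and $\nabla\Phi_t$ is $\Lambda$-Lipschitz with
$\Lambda = 2K+L$. The usual estimate for one step of gradient descent gives
\[
0 \leq \Phi_t\Bigl(\bx-\frac{\nabla\Phi_t(\bx)}\Lambda\Bigr)
\leq \Phi_t(\bx)-\frac{|\nabla\Phi_t(\bx)|^2}{2\Lambda}.
\]
Put $v_t = \Var m_t$ and $\gamma = 3L\Lambda$. By \eqref{eq:iid},
\begin{equation}\label{eq:drift}
\Expect|\nabla\Phi_t(\bY_t)|^2 \leq 2\Lambda\Expect\Phi_t(\bY_t) \leq \gamma v_t.
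\end{equation}
Let $r_t = \Expect|\bX_t-\bY_t|^2$. The difference $\bX_t-\bY_t$ has time
derivative $\nabla U(\bY_t)-\nabla U(\bX_t)-\nabla\Phi_t(\bY_t)$, and
$v_t = \frac12\Expect|Y^1_t-Y^2_t|^2$. Using \eqref{eq:drift} for $r_t$ and
It\^o's formula for $v_t$, we get
\[
\dot r_t \leq cr_t+\gamma v_t, \qquad \dot v_t \leq 2Kv_t+2d.
\]
Thus $z_t = r_t+\gamma(v_t+2d)$ satisfies $\dot z_t\leq cz_t$, so that
$z_t\leq e^{ct}(w_0+A)$. Integrating $\dot r_t\leq cz_t$ proves
\eqref{eq:w-short}. Moreover, since $c\geq\max(1,\Lambda)$,
\[
\Expect|\nabla\Phi_t(\bX_t)|^2 \leq 2\gamma v_t+2\Lambda^2r_t \leq 2c^2z_t.
\]
Inserting this in \eqref{eq:girsanov} proves \eqref{eq:h-short}.

\paragraph{Convergence of the mean field flow.}
Let $m_0$ have finite entropy. In this step only, take $m^N_0 = m_0^{\otimes N}$.
By \eqref{eq:iid},
\begin{equation}\label{eq:initial}
\mathcal E^N(m_0^{\otimes N}) \leq N\mathcal E(m_0)+\tfrac32L\Var m_0.
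\end{equation}
All particles have the same law $m^{N,1}_t$. By \eqref{eq:w-short},
$W_2^2(m^{N,1}_t,m_t)\leq e^{ct}A/N$, which tends to $0$ as $N\to\infty$. By
\eqref{eq:han} and \eqref{eq:ps-decay}, $H(m^{N,1}_t|m_\infty)\leq R_N(t)/N$ for
large $N$. Lower semicontinuity and \eqref{eq:t2} now give the estimate of
\cite{Chizat,NWS}:
\begin{equation}\label{eq:mf-decay}
\rho W_2^2(m_t,m_\infty) \leq H(m_t|m_\infty) \leq \mathcal E(m_0)e^{-4\rho t}.
\end{equation}

\paragraph{Long-time behavior.}
Return to general $m^N_0$. The triangle inequality gives
\[
W_2^2(m^N_t,m_t^{\otimes N})
\leq 2W_2^2(m^N_t,m_\infty^{\otimes N})+2NW_2^2(m_t,m_\infty),
\]
so \eqref{eq:w-long} follows from \eqref{eq:t2}, \eqref{eq:ps-decay} and
\eqref{eq:mf-decay}.

For $t\geq\tau$, apply Lemma~\ref{lem:change} in $\R^{dN}$ with
$\pi = m_\infty^{\otimes N}$, $\nu = m^N_t$ and $Z_s = \bY_{t-\tau+s}$. The
perturbation $\beta_s$ has components
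$(\nabla\varphi_{m_\infty}-\nabla\varphi_{m_{t-\tau+s}})(x^i)$. By \eqref{eq:lip},
\eqref{eq:mf-decay} and $e^{4\rho\tau} = 8$,
\[
H(\sigma_0|\pi) \leq 8N\mathcal E(m_0)e^{-4\rho t}, \qquad
\theta \leq NL^2\int_{t-\tau}^tW_1^2(m_s,m_\infty)\dd s
\leq \frac{2L^2}{\rho^2}N\mathcal E(m_0)e^{-4\rho t}.
\]
Since $\sigma_\tau = m_t^{\otimes N}$ and $H(\nu|\pi)\leq R_N(t)$, the lemma gives
\eqref{eq:h-long}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poc}]
We split the time axis, as in \cite{GM,CRW}. Let $D_t$ be the sum of the two
errors, before division by $N$. We have $2\rho\leq\lambda_N\leq4\rho$, so
Theorem~\ref{thm:poc} and \eqref{eq:initial} give
\[
D_t \leq Ce^{ct} \quad (t\geq0), \qquad
D_t \leq C(Ne^{-\lambda_Nt}+1) \quad (t\geq\tau).
\]
Set $T = \log N/(4\rho+c)$. Then $e^{cT} = N^{1-\kappa}$. Since $c\geq2L$, we also
have $Ne^{-\lambda_NT} = N^{1-\kappa}e^{14LT/N}\leq e^7N^{1-\kappa}$. Use the
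first bound for $t\leq T+\tau$ and the second for $t\geq T+\tau$.
\end{proof}

\appendix

\section{The initial error in the finite-time entropy bound}\label{sec:example}

For fixed $t$ and $m_0$, the last inequality of \cite[Theorem 2.7]{CRW} asserts,
when $d = 2$, that
$H(m^N_t|m_t^{\otimes N})\leq H(m^N_0|m_0^{\otimes N})+O(\sqrt N)$. We show that
this can fail. Let
\[
F(m) = \frac12\int|x|^2m(\dd x)+\frac{11}2\Bigl(\int x_1\,m(\dd x)\Bigr)^2.
\]
Then \eqref{eq:convex}--\eqref{eq:lsi} hold with $K = 1$, $L = 11$ and
$\rho = 1/2$, and $m_\infty$ is the standard Gaussian. Take
\[
m_0 = \mathcal N(0,\Sigma_0), \qquad
m^N_0 = \mathcal N(u_0,\Sigma_0)^{\otimes N}, \qquad
\Sigma_0^{-1} = \begin{pmatrix}1&1\\1&2\end{pmatrix}, \qquad
u_0 = \begin{pmatrix}-1\\2\end{pmatrix}.
\]
The drift is affine and the data are Gaussian, so the additional regularity and
integrability hypotheses of \cite{CRW} hold too.

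We have $m_t = \mathcal N(0,\Sigma_t)$ with $\dot\Sigma = 2(\mathrm{Id}-\Sigma)$.
The mean $u_t$ of each particle solves $\dot u = -u-11(u\cdot e_1)e_1$, where
$e_1 = (1,0)$. Put $p_t = \Sigma_t^{-1}u_t$ and $g(t) = \frac12u_t\cdot p_t$.
Applying \eqref{eq:dual} to truncations of $\bx\mapsto\sum_ip_t\cdot x^i$ gives
$H(m^N_t|m_t^{\otimes N})\geq Ng(t)$, with equality at $t = 0$. Since
$p_0 = (1,3)$,
\[
g'(0) = -11(u_0\cdot e_1)(p_0\cdot e_1)-|p_0|^2 = 11-10 > 0.
\]
For a small fixed $t>0$, the relative entropy therefore increases by at least a
positive multiple of $N$. The term in $w_0$ in \eqref{eq:h-short}, which is of
order $N$ here, accounts for this increase.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Second edition, Birkh\"auser, 2008.

\bibitem{AL} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field
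Langevin dynamics, control, and games. arXiv:2603.10988, 2026.

\bibitem{Bakry} D.~Bakry. L'hypercontractivit\'e et son utilisation en th\'eorie
des semigroupes. In \emph{Lectures on Probability Theory}, Lecture Notes in
Math.\ 1581, Springer, 1994.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BobGL} S.~Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of
Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80, 2001.

\bibitem{Borell} C.~Borell. Positivity improving operators and
hypercontractivity. \emph{Math. Z.} 180, 1982.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CD} R.~Carmona and F.~Delarue.
\emph{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CLRW} F.~Chen, Y.~Lin, Z.~Ren and S.~Wang. Uniform-in-time propagation of
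chaos for kinetic mean field Langevin dynamics.
\emph{Electron. J. Probab.} 29, no.~17, 2024.

\bibitem{CRW} F.~Chen, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos
for mean field Langevin dynamics. arXiv:2212.03050.

\bibitem{CELSZ} S.~Chewi, M.~A.~Erdogdu, M.~Li, R.~Shen and M.~S.~Zhang. Analysis
of Langevin Monte Carlo from Poincar\'e to log-Sobolev. \emph{COLT}, 2022.

\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.~S.~Zhang. Uniform-in-$N$ log-Sobolev
inequality for the mean-field Langevin dynamics with convex energy.
arXiv:2409.10440, 2024.

\bibitem{Chizat} L.~Chizat. Mean-field Langevin dynamics: exponential convergence
and annealing. \emph{Trans. Mach. Learn. Res.}, 2022.

\bibitem{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein
distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{GLWZ} A.~Guillin, W.~Liu, L.~Wu and C.~Zhang. Uniform Poincar\'e and
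logarithmic Sobolev inequalities for mean field particle systems.
\emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{GM} A.~Guillin and P.~Monmarch\'e. Uniform long-time and propagation of
chaos estimates for mean field kinetic particles in non-convex landscapes.
\emph{J. Stat. Phys.} 185, 2021.

\bibitem{HRSS} K.~Hu, Z.~Ren, D.~\v Si\v ska and \L.~Szpruch. Mean-field Langevin
dynamics and energy landscape of neural networks.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{Huang} X.~Huang. Long time entropy-cost type propagation of chaos.
arXiv:2308.15181, 2023.

\bibitem{LS} R.~Liptser and A.~Shiryaev. \emph{Statistics of Random Processes I}.
Second edition, Springer, 2001.

\bibitem{Mon} P.~Monmarch\'e. Equivalence between $N$-particle log-Sobolev
inequalities and non-linear \L ojasiewicz inequalities for a class of mean field
systems. arXiv:2609.06574, 2026.

\bibitem{Nitanda} A.~Nitanda. Improved particle approximation error for mean field
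neural networks. arXiv:2405.15767, 2024.

\bibitem{NLKSS} A.~Nitanda, A.~Lee, D.~Tan Xing Kai, M.~Sakaguchi and T.~Suzuki.
Propagation of chaos for mean-field Langevin dynamics and its application to model
ensemble. \emph{ICML}, 2025; arXiv:2502.05784.

\bibitem{NWS} A.~Nitanda, D.~Wu and T.~Suzuki. Convex analysis of the mean field
Langevin dynamics. \emph{AISTATS}, 2022.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand
and links with the logarithmic Sobolev inequality.
\emph{J. Funct. Anal.} 173, 2000.

\bibitem{Wang24} S.~Wang. Uniform log-Sobolev inequalities for mean field
particles with flat-convex energy. arXiv:2408.03283, 2024.

\bibitem{Wang25} S.~Wang. Large-scale concentration and relaxation for mean-field
Langevin particle systems. arXiv:2508.16428, 2025.

\end{thebibliography}

\end{document}
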